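\documentclass[12pt]{article} \textwidth=6in \oddsidemargin=0in
\usepackage{amsmath,amssymb}
\newcommand{\CR}{{\cal C}_R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\xi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\sgn}{{\rm sgn}\,}
\newcommand{\br}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_\tau}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\bf\large A Direct Proof of the Formula for Consecutive Particles\\
\vskip.7ex in the Asymmetric Simple Exclusion Process}\end{center}

\begin{abstract}
Tracy and Widom \cite{TW2} expressed the joint probability for consecutive particles in the asymmetric simple exclusion process as a sum of integrals over large circles. We prove their formula, with one sign corrected, by checking the backward equation and its initial condition. The proof needs no formula for the transition probability, no symmetrization identity, and no passage from small contours to large ones.
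\end{abstract}

\sect{I. Introduction}

In the \textit{asymmetric simple exclusion process} (ASEP) particles occupy distinct sites of $\Z$. Each of them attempts jumps to the neighboring site on its right at rate $p$ and to the one on its left at rate $q=1-p$, and an attempt succeeds when the target site is empty. (See \cite{Li} for background.) We write $Y=\{y_1,\ldots,y_N\}$, with $y_1<\cdots<y_N$, for the initial configuration and $x_i(t)$ for the position at time $t$ of the $i$th particle from the left.

The transition probability for $N$ particles was found by Sch\"utz \cite{Sch2} when $N=2$ or the jumps go one way only, and by Tracy and Widom \cite{TW1} in general. From it Tracy and Widom derived formulas for a single particle \cite{TW1}, for a contiguous block of particles \cite{TW4}, and for the probability
\begin{equation}\PP_Y(x_i(t)=x_i,\ i=n,\ldots,m).\label{P}\end{equation}
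The last is Theorem~3 of \cite{TW2}, the main result of that paper and the subject of this one.

Its derivation has several layers. At the bottom is the transition probability, a sum of $N!$ integrals over small circles, whose initial condition is verified by a delicate pairing of lower-dimensional integrals. (See the erratum to \cite{TW1}, or \cite{TW3}.) The particles on the right are summed out using a symmetrization identity. The contours are then enlarged in two stages, the second of which rests on Lemma~3.1 of \cite{TW1}. Finally the particles on the left are summed out using the mirror image of the identity. Borodin, Corwin, Petrov and Sasamoto \cite{BCPS} later obtained the transition probability and the identities from a Plancherel theory; this replaces two ingredients but leaves the summations and the change of contours to be done. The duality of Sch\"utz \cite{Sch1} gives another route to moments of the current and to one-point distributions \cite{BCS,IS}. We do not know of a second derivation of the formula for (\ref{P}).

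Here we regard the final formula as a function of $Y$ and check it directly. Its sum over subsets, which in \cite{TW2} is a by-product of moving the contours, is what makes this easy. The weights of the subsets fit the backward equation, and at $t=0$ they produce a cancellation that removes the left-most particle.

Several of the devices are borrowed. Verifying a known formula through the backward equation is the plan Nica, Quastel and Remenik \cite{NQR} followed for the totally asymmetric process. Replacing exclusion by boundary conditions is the usual Bethe Ansatz, as in \cite{BCS,Sch2,TW1}, and the compatibility of the weights with these conditions is a form of the duality in \cite{Sch1}. The argument that certain residues integrate to zero, in Step~1 of Sec.~III, is adapted from the proof of Lemma~3.1 of \cite{TW1}. We need it only once, at $t=0$, and because we apply it to an integrand with antisymmetric numerator no pairing is required. Nothing from these papers is assumed.

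The paper is arranged as follows. It is convenient to start with the cumulative version of (\ref{P}),
\begin{equation}\PP_Y\big(x_{n-1}(t)\le x_{n-1},\ \ x_i(t)=x_i\ \ (n\le i<m),\ \ x_m(t)\ge x_m\big).\label{Q}\end{equation}
In Sec.~II we write down a sum of integrals and show that it solves the backward equation. In Sec.~III we show that it agrees with (\ref{Q}) at $t=0$, which gives Theorem~1. One subtraction and a change of notation then give the formula for (\ref{P}). This is Theorem~2, in Sec.~IV, where we also point out a sign missing from the statement in \cite{TW2}. Sec.~V, which is not needed for the main result, obtains the one-particle formula of \cite{TW1,TW2} in the same way. In Sec.~VI we let $Y$ be infinite on the right.

\sect{II. The backward equation}

We assume throughout that $q\ne0$, and as in \cite{TW2} we set
\[\tau=p/q,\qquad f(\x,\x')=p+q\x\x'-\x,\qquad \ep(\x)=p\x^{-1}+q\x-1.\]
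The contour $\CR$ is the circle $|\x|=R$, where $qR^2>R+p$, and each $d\x$ includes the factor $1/2\pi i$. Then $R>1$, and $f(\x,\x')\ne0$ when $|\x|,\,|\x'|\ge R$. So the integrals below do not depend on $R$, and any one contour may be enlarged at will.

Fix $1\le n\le m$ and integers $x_{n-1}<x_n<\cdots<x_m$. We put $x_0(t)=y_0=-\infty$, and $x_i(t)=y_i=+\infty$ for $i>N$, so that (\ref{Q}) makes sense for every $N\ge0$.

A \textit{labelling} of a set $U\subset[1,N]$ assigns to each $i\in U$ a label $c_i\in[n-1,\,m]$ in such a way that the label $n-1$ is used exactly $n-1$ times, each of $n,\ldots,m-1$ exactly once, and $m$ any number $k\ge0$ of times. Thus $|U|=m-1+k$. To the labels we attach the functions
\[\ph_{n-1}(\x)=\frac{\x^{x_{n-1}+1}}{\x-1},\qquad \ph_\alpha(\x)=\x^{x_\alpha}\quad(n\le\alpha<m),\qquad \ph_m(\x)=\frac{\x^{x_m}}{1-\x},\]
and to a pair $i<j$ in $U$ the factor
\[w_{ij}=\frac1{f(\x_i,\x_j)}\times\begin{cases}f(\x_i,\x_j)&\text{if }c_i<c_j,\\ q\,(\x_j-\x_i)&\text{if }c_i=c_j,\\ -f(\x_j,\x_i)&\text{if }c_i>c_j.\end{cases}\]
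Note that $w_{ij}$ stays bounded when one of its variables tends to infinity while the other is fixed on $\CR$. Finally let
\[e_m(U)=\sum_{i\in U}(i-m)+m(m-1)/2.\]
When $|U|=m-1+k$ this is at least $k(k-1)/2$, and so is nonnegative.

Our candidate for (\ref{Q}) is
\begin{equation}u(Y;t)=\sum_{U,\,c}\tau^{e_m(U)}\int_{\CR}\cdots\int_{\CR}\ \prod_{i<j}w_{ij}\ \prod_i\Big(\ph_{c_i}(\x_i)\,\x_i^{-y_i-1}\,e^{\ep(\x_i)t}\,d\x_i\Big).\label{u}\end{equation}
The sum is over all $U\subset[1,N]$ and all labellings $c$ of $U$, and the indices in the integrand run over $U$. An integral with no variables equals 1, as does $\tau^0$.

The numerator of $w_{ij}$ changes sign when the pairs $(\x_i,c_i)$ and $(\x_j,c_j)$ are interchanged, so the product of these numerators is an antisymmetric function of the pairs. Summing over $c$ first, we may therefore write $u=\sum_U\tau^{e_m(U)}\,I(Y_U)$, where $Y_U$ is the sequence $(y_i)_{i\in U}$,
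\begin{equation}I(Y_U)=\int_{\CR}\cdots\int_{\CR}\ \frac{A(\x)}{\prod_{i<j}f(\x_i,\x_j)}\ \prod_i\Big(\x_i^{-y_i-1}\,e^{\ep(\x_i)t}\,d\x_i\Big),\label{I}\end{equation}
and $A$ is an \textit{antisymmetric} Laurent polynomial divided by $\prod_i(1-\x_i)$. Apart from the names of its variables, $A$ depends on $U$ only through $|U|$.

Formula (\ref{u}) defines $u$ for all $Y\in\Z^N$, ordered or not, and differentiating under the integral sign gives
\begin{equation}\frac{\partial u}{\partial t}=\sum_{i=1}^N\Big(p\,\big[u(\ldots,y_i+1,\ldots)-u\big]+q\,\big[u(\ldots,y_i-1,\ldots)-u\big]\Big).\label{free}\end{equation}
For ordered $Y$ the backward equation $\partial u/\partial t=Lu$ of ASEP is (\ref{free}) with the blocked jumps omitted. When $(y_i,y_{i+1})=(y,y+1)$ the two jumps blocked by this pair contribute
\begin{equation}p\,u(y+1,y+1)+q\,u(y,y)-u(y,y+1)\label{bc}\end{equation}
to (\ref{free}), where only the entries $i$ and $i+1$ are shown. So we must show that (\ref{bc}) is zero. There are three kinds of sets $U$.

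If $U$ contains neither $i$ nor $i+1$, its contribution is zero because $p+q=1$.

If $U$ contains both, then forming (\ref{bc}) replaces $\x_i^{-y_i-1}\x_{i+1}^{-y_{i+1}-1}$ in (\ref{I}) by
\[(\x_i\,\x_{i+1})^{-y-2}\,f(\x_i,\x_{i+1}).\]
The factor $f$ cancels one in the denominator, and the rest of the denominator is symmetric in $\x_i$ and $\x_{i+1}$. Since $A$ is antisymmetric the integral is zero.

The remaining sets come in pairs $V\cup\{i\}$, $V\cup\{i+1\}$, and the exponent $e_m$ of the second exceeds that of the first by one. A pair therefore contributes $g(y_i)+\tau\,g(y_{i+1})$ to $u$, for a single function $g$. Its contribution to (\ref{bc}) is
\[(1+\tau)\,\big(p\,g(y+1)+q\,g(y)\big)-g(y)-\tau\,g(y+1),\]
which is zero because $1+\tau=1/q$.

Thus $u$ solves the backward equation. So does the probability (\ref{Q}), since the jump rates are bounded, and the two are equal for all $t$ if they are equal at $t=0$. To see this, use the norm $\|v\|=\sup_Y R^{-\sum|y_i|}\,|v(Y)|$ on functions of ordered $Y$. In this norm $\|L\|\le N(R+1)$, and the difference $v$ of the two solutions is bounded on bounded time intervals. Iterating $v(t)=\int_0^tLv(s)\,ds$ gives $\|v(t)\|=O(\|L\|^r\,t^r/r!)$ as $r\to\infty$, and so $v=0$.

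\sect{III. The initial condition}

It remains to show that for $y_1<\cdots<y_N$
\begin{equation}u(Y;0)={\bf 1}\big\{y_{n-1}\le x_{n-1},\ \ y_i=x_i\ \ (n\le i<m),\ \ y_m\ge x_m\big\}.\label{ic}\end{equation}
In this section $t=0$, so the integrands are rational. Since $e_m(U)\ge0$ the left side is continuous at $p=0$, and we may assume $p\ne0$.

{\it Step 1}. We show that when $1\in U$ the integration over $\x_1$ in (\ref{I}) may be replaced by taking the residues at $\x_1=0$ and $\x_1=1$.

Hold the other variables at distinct points of $\CR$. The only other poles are the zeros
\[\zeta_j=\frac p{1-q\x_j}\qquad(j\in U,\ j\ne1)\]
of the $f(\x_1,\x_j)$. They differ from each other and from 0 and 1, so they are at most simple. Let $\rho_j$ be the residue at $\zeta_j$. Its denominator contains the factors
\[f(\zeta_j,\x_l)=q\,\zeta_j\,(\x_l-\x_j)\qquad(l\ne1,\,j),\]
but the antisymmetric function $A$ is divisible by $\prod_{l\ne1,j}(\x_l-\x_j)$. No other factor of the denominator vanishes when the remaining variables are on or outside $\CR$, so $\rho_j$ is analytic there. Its integral over $\x_j$ will therefore be zero if $\rho_j=O(\x_j^{-2})$ as $\x_j\to\infty$, with the other variables fixed.

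This we check for each labelling separately. Observe that $\zeta_j\sim-\tau/\x_j$. The pole comes from $w_{1j}$ and is present only when $c_1\ge c_j$. The residue of $w_{1j}$ is then a constant times $(\x_j-\zeta_j)/(q\x_j-1)$, which is bounded. The other factors $w$ are bounded too; for the $w_{1l}$ this is because $f(0,\x_l)=p\ne0$. Next,
\[\zeta_j^{-y_1-1}\,\x_j^{-y_j-1}=O(\x_j^{-1})\qquad\text{and}\qquad\ph_{c_1}(\zeta_j)\,\ph_{c_j}(\x_j)=O(\x_j^{-1}).\]
The first estimate holds since $y_j>y_1$. The second holds when $c_1>c_j$ since then $x_{c_1}>x_{c_j}$, and each $\ph_\alpha(\x)$ is $O(\x^{x_\alpha})$ both at zero and at infinity. When $c_1=c_j$ the label is $n-1$ or $m$, and the product is a power of $\zeta_j\x_j$ divided by $(1-\zeta_j)(1-\x_j)$, so it holds then as well. Hence $\rho_j=O(\x_j^{-2})$.

{\it Step 2}. We prove (\ref{ic}) by induction on $N$, for all $n$, $m$ and $x_i$ at once. If $N=0$ both sides are 1 when $m=1$ and 0 otherwise. For $N\ge1$ we distinguish three cases, and associate with each its lowest available label $\alpha$ and an inequality:
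\[\begin{array}{llll}
\text{(a)}&n>1,\qquad&\alpha=n-1,\qquad&y_1>x_{n-1};\\
\text{(b)}&n=1<m,\qquad&\alpha=1,&y_1>x_1;\\
\text{(c)}&n=m=1,\qquad&\alpha=1,&y_1\ge x_1.
\end{array}\]

Suppose the inequality holds. Then $\ph_\alpha(\x)\,\x^{-y_i-1}=O(\x^{-2})$ at infinity for every~$i$. So any term of (\ref{u}) in which some $c_i=\alpha$ is zero, as we see by expanding the $\x_i$-contour. In cases (a) and (b) this accounts for every term, and $u=0$. In case (c) only $U=\emptyset$ survives, and $u=1$. These values agree with (\ref{ic}).

{\it Step 3}. Suppose the inequality fails. Then $\ph_{c_1}(\x_1)\,\x_1^{-y_1-1}$ is analytic at zero, with one exception: in case (b), when $y_1=x_1$ and $c_1=1$, it equals $\x_1^{-1}$. There is a pole at $\x_1=1$ only when $c_1$ is $n-1$ or $m$. Since $f(1,\x)=q(\x-1)$ and $f(\x,1)=p(1-\x)$,
\begin{equation}w_{1j}\big|_{\x_1=1}=\begin{cases}1&\text{if }c_1\le c_j,\\ \tau&\text{if }c_1>c_j.\end{cases}\label{w1}\end{equation}
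Also, if $1\notin V$ and $V'=\{i-1:i\in V\}$, then directly from the definition
\begin{equation}e_m(V\cup\{1\})=e_m(V)-(m-1)=e_{m-1}(V').\label{e}\end{equation}

We apply Step 1 to each $U=V\cup\{1\}$ and compute the residues one labelling at a time. If $c_1=m$ then exactly $m-1$ indices have a smaller label, so by (\ref{w1}) the residue at $\x_1=1$ gives $-\tau^{m-1}$ times the integral for the same labelling restricted to $V$. By (\ref{e}), \textit{the terms with $c_1=m$ cancel the terms with $1\notin U$}.

We are left with the terms in which $1\in U$ and $c_1<m$. In case (c) there are none, and in case (b) with $y_1<x_1$ they have no pole at 0 or 1. So then $u=0$, in agreement with (\ref{ic}).

In case (a) only $c_1=n-1$ contributes, through its pole at 1. In case (b) with $y_1=x_1$ only $c_1=1$ contributes, through its pole at 0. Either way the residue of $\ph_{c_1}(\x_1)\,\x_1^{-y_1-1}$ is 1 and all $w_{1j}$ equal 1 at the pole, so the index 1 simply disappears. Lower the remaining indices and labels by one. By (\ref{e}) the result is the sum (\ref{u}) for the data
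\[y_i'=y_{i+1},\qquad x_i'=x_{i+1},\qquad m'=m-1,\qquad n'=\max(n-1,\,1),\]
with $N-1$ particles. The right side of (\ref{ic}) is also unchanged by passing to these data, since any condition it places on $y_1$ is satisfied. This completes the induction, and together with Sec.~II it proves

\medskip
{\bf Theorem 1}. If $q\ne0$, $1\le n\le m$ and $x_{n-1}<\cdots<x_m$, then the probability (\ref{Q}) equals the sum (\ref{u}).

\sect{IV. The formula for consecutive particles}

Given $x_n<\cdots<x_m$, take $x_{n-1}=x_n-1$ in Theorem~1. Keeping this $x_{n-1}$, subtract the same formula with $x_m+1$ in place of $x_m$. On the left we get (\ref{P}), and on the right each integrand in (\ref{u}) acquires the factor $1-\prod_{c_j=m}\x_j$. This is the desired formula, and all that remains is to put it in the notation of \cite{TW2}.

Let $S_1$ and $S$ be the sets of indices with labels $n-1$ and $m$, and let $\La_2=(\ell_n,\ldots,\ell_{m-1})$, where $\ell_\alpha$ is the index with label $\alpha$. Write $\sgn\La_2$ for the sign of the permutation that sorts $\La_2$, write $\s(U)$ for the sum of the elements of $U$, and let $\s(V,W)$ be the number of pairs $(i,j)\in V\times W$ with $i\ge j$. Then $k=|S|$ and
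\[e_m(U)=\s(U)-m(m-1)/2-mk.\]
The numerators of the $w_{ij}$ with unequal labels multiply to
\[\sgn\La_2\ (-1)^{\s(S_1,\La_2)+\s(S_1,S)+\s(\La_2,S)}\prod_{c_i<c_j}f(\x_i,\x_j),\]
and those with equal labels to
\[q^{k(k-1)/2+(n-1)(n-2)/2}\ (-1)^{\s(S_1,S)}\prod_{\substack{i<j\\ i,j\in S\cup S_1}}(\x_j-\x_i)\Big/\prod_{i\in S_1,\,j\in S}(\x_j-\x_i).\]
Changing the denominators $\x_i-1$ with $i\in S_1$ to $1-\x_i$ gives the sign $(-1)^{n-1}$. Since $\s(\La_2,S)=(m-n)k-\s(S,\La_2)$, we arrive at

\medskip
{\bf Theorem 2}. If $q\ne0$, $1\le n\le m\le N$ and $x_n<\cdots<x_m$, then
\[\PP_Y(x_i(t)=x_i,\ i=n,\ldots,m)=\sum_{S,\,S_1,\,\La_2}(-1)^{\s(S\cup S_1,\La_2)+n-1+(m-n)k}\ \sgn\La_2\]
\[\times\ \tau^{\s(U)-m(m-1)/2-mk}\ q^{k(k-1)/2+(n-1)(n-2)/2}\]
\[\times\int_{\CR}\cdots\int_{\CR}\frac{\prod\limits_{i\in S_1,\,j\in S\cup\La_2}f(\x_i,\x_j)\ \prod\limits_{i\in\La_2,\,j\in S}f(\x_i,\x_j)\ \prod\limits_{n\le\alpha<\beta<m}f(\x_{\ell_\alpha},\x_{\ell_\beta})}{\prod\limits_{i<j}f(\x_i,\x_j)}\]
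\[\times\ \frac{1-\prod\limits_{j\in S}\x_j}{\prod\limits_{j\in S\cup S_1}(1-\x_j)}\ \cdot\ \frac{\prod\limits_{i<j;\ i,j\in S\cup S_1}(\x_j-\x_i)}{\prod\limits_{i\in S_1,\,j\in S}(\x_j-\x_i)}\]
\[\times\prod_{i\in S_1}\x_i^{x_n}\ \prod_{n\le\alpha<m}\x_{\ell_\alpha}^{x_\alpha}\ \prod_{j\in S}\x_j^{x_m}\ \prod_i\Big(\x_i^{-y_i-1}\,e^{\ep(\x_i)t}\,d\x_i\Big).\]
Here $S$, $S_1$ and $\La_2$ are mutually disjoint, $|S_1|=n-1$, $k=|S|$, and $\La_2$ is an $(m-n)$-tuple of distinct indices. Unrestricted indices run over $U=S\cup S_1\cup\La_2$.

\medskip
This is Theorem~3 of \cite{TW2}, except that the term $(m-n)k$ in the exponent of $-1$ is missing there.\footnote{We refer to the arXiv version dated April 25, 2010. The slip occurs in the last line of the derivation, where $\s(S,S_1)+\s(S_1,S)$ is taken to be $(m-1)k$ instead of $(n-1)k$.} The term is needed: when $n=1$ and $m=N=2$ every nonzero summand has $k=1$, so without it one would get the negative of the probability. The case $n=1$ is Theorem~2 of \cite{TW2} as stated there, and the case $n=1$, $m=N$ is the transition probability of \cite{TW1} in its large-contour form.

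\sect{V. A single particle}

When $n=m$ there is a shorter formula, which \cite{TW2} deduces with the help of one more symmetrization identity. We can avoid that identity as well. Fix $x\in\Z$ and define
\[J(Y_U)=\int_{\CR}\cdots\int_{\CR}\ \prod_{i<j}\frac{q\,(\x_j-\x_i)}{f(\x_i,\x_j)}\ \prod_i\Big(\frac{\x_i^{x-y_i}}{\x_i-1}\,e^{\ep(\x_i)t}\,d\x_i\Big),\]
\[b_m(U)=(-1)^{|U|-m}\,\tau^{e_m(U)}\br{|U|-1}{m-1},\]
with $b_m(U)=0$ when $|U|<m$. The bracket is the $\tau$-binomial coefficient, a polynomial in $\tau$ satisfying $\br Kr=\br{K-1}{r-1}+\tau^r\br{K-1}r$. We claim that
\begin{equation}\PP_Y(x_m(t)\le x)=\sum_Ub_m(U)\,J(Y_U).\label{one}\end{equation}

The argument of Sec.~II treats each value of $|U|$ separately and uses only the antisymmetry of $A$. So the right side solves the backward equation, and it is enough to check (\ref{one}) at $t=0$. Theorem~1, applied to the configuration $Y_U$ with both $n$ and $m$ replaced by $|U|+1$, shows that $J(Y_U)$ is then the indicator that $y_i\le x$ for all $i\in U$. Hence if $\nu$ is the number of particles with $y_i\le x$, what we need is
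\begin{equation}\sum_{U\subset[1,\nu]}b_m(U)={\bf 1}\{\nu\ge m\}.\label{b}\end{equation}
This is clear when $\nu=0$. Otherwise pair each $V\subset[2,\nu]$ with $V\cup\{1\}$. When $m=1$ every pair cancels except the one with $V=\emptyset$, which gives 1. When $m>1$, (\ref{e}) and the recursion for the brackets give $b_m(V)+b_m(V\cup\{1\})=b_{m-1}(V')$, which lowers both $\nu$ and $m$ by one. So (\ref{b}) follows by induction. Subtracting (\ref{one}) at $x-1$ from (\ref{one}) at $x$ gives

\medskip
{\bf Theorem 3}. If $q\ne0$ then
\[\PP_Y(x_m(t)=x)=(-1)^{m-1}\sum_{|U|\ge m}\tau^{\s(U)-m|U|+m(m-1)/2}\ q^{|U|(|U|-1)/2}\br{|U|-1}{m-1}\]
\[\times\int_{\CR}\cdots\int_{\CR}\ \prod_{i<j}\frac{\x_j-\x_i}{f(\x_i,\x_j)}\ \frac{1-\prod_i\x_i}{\prod_i(1-\x_i)}\ \prod_i\Big(\x_i^{x-y_i-1}\,e^{\ep(\x_i)t}\,d\x_i\Big),\]
with indices in $U$.

\medskip
This recovers Theorem~4 of \cite{TW2}, which is Theorem~5.2 of \cite{TW1}.

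\sect{VI. Infinitely many particles}

Now let $Y=\{y_1,y_2,\ldots\}$ with $y_1<y_2<\cdots$. Theorems 1--3 remain true, with $U$ running over the finite sets of positive integers. To prove this we apply them to $\{y_1,\ldots,y_N\}$ and let $N\to\infty$.

For the left sides, construct all the processes from the same Poisson clocks on the bonds of $\Z$ (the graphical construction of Harris; see \cite{Li}). Each of our events is determined by the configuration at time $t$ on some half-line $(-\infty,a]$. Almost surely there is a bond $(z,z+1)$ with $z\ge a$ whose clocks do not ring up to time $t$. As soon as $y_N>z$, the finite and infinite systems agree on $(-\infty,z]$ up to that time. So the probabilities converge.

On the right sides the terms do not depend on $N$, and it is enough to show that the series converge absolutely. Take $R$ so large that $\theta=\max(1,\tau)/R<1$, and that on the contours $|w_{ij}|\le1$ when $c_i=c_j$ and $|w_{ij}|\le2$ otherwise. At most $(m-1)|U|$ pairs have unequal labels, and $U$ has at most $(m+1)^{|U|}$ labellings. Since $y_i\ge y_1+i-1$ and $0\le e_m(U)\le\s(U)$, the absolute values of the terms of (\ref{u}) belonging to $U$ add up to at most $C^{|U|}\,\theta^{\s(U)}$, with $C$ independent of $U$. A bound of the same form holds in (\ref{one}), since the bracket grows at most exponentially in $|U|$ for fixed $m$. Finally,
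\[\sum_UC^{|U|}\,\theta^{\s(U)}=\prod_{i\ge1}(1+C\,\theta^i)<\infty.\]
Thus Theorem~1 and (\ref{one}) extend, and Theorems 2 and 3 follow from them by subtraction as before.

\end{document}
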